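\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\symdiff}{\triangle}
\newcommand{\bilin}[2]{\langle #1,#2\rangle}

\title{Unrestricted Grassmann--Pl\"ucker functions\\ for orthogonal matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Kim proved that an orthogonal matroid over a tract is equivalent to a Grassmann--Pl\"ucker function defined only on transversals and almost-transversals. We determine the tracts for which this restriction can be removed. Over an arbitrary tract, all restricted functions extend to full Grassmann--Pl\"ucker functions if and only if every connected orthogonal matroid over the tract is realizable over a subfield. We also characterize when the extension is unique. In addition, we answer a question of Ding and Kim on enveloping matroids for all hyperfields and for all partial fields in which $1+1\ne0$.
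\end{abstract}

\section{Introduction}

A maximal isotropic subspace of a $2n$-dimensional split quadratic space has two systems of coordinates. Its Wick coordinates are Pfaffians, and its Pl\"ucker coordinates are determinants. The theory of matroids over \emph{tracts}, due to Baker and Bowler~\cite{BB}, is built on the relations among Pl\"ucker coordinates. Jin and Kim~\cite{JK} built a theory of \emph{orthogonal matroids} over tracts on the relations among Wick coordinates.

Ding and Kim~\cite{DK} connected the two theories. Their main theorem states that, for every tract $F$, the following objects are in natural bijection: orthogonal $F$-matroids, orthogonal $F$-signatures, and projective classes of \emph{restricted} Grassmann--Pl\"ucker $F$-functions of type~D. A restricted function is defined only on those $n$-subsets of $E=[n]\cup[n]^*$ that contain at most one pair $\{i,i^*\}$.

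The strongest form of this cryptomorphism would use all the Pl\"ucker coordinates and all the Pl\"ucker relations. We determine exactly when it holds.

\subsection{Main results}

We say that a Grassmann--Pl\"ucker function $\binom{E}{n}\to F$ is \emph{of type D} if its restriction is a restricted Grassmann--Pl\"ucker function of type D. By the theorem of Ding and Kim, restriction gives a map
\[
\rho_n\colon
\left\{\begin{array}{c}\text{projective classes of Grassmann--Pl\"ucker}\\ F\text{-functions of type D on }E\end{array}\right\}
\longrightarrow\{\text{orthogonal $F$-matroids on }E\}.
\]
A \emph{subfield} of $F$ is a field with an injective tract morphism to $F$. We call $F$ \emph{single-valued} if for all $x,y\in F$ there is at most one $z\in F$ such that $x+y+z$ is null. Realizability below is understood up to rescaling; see Definition~\ref{def:realizable}.

\begin{thm}\label{thm:main}
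For a tract $F$, the following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item Every restricted Grassmann--Pl\"ucker $F$-function of type D extends to a Grassmann--Pl\"ucker $F$-function; that is, $\rho_n$ is surjective for every $n$.
\item Every connected orthogonal $F$-matroid is realizable over a subfield of $F$.
\end{enumerate}
Moreover, $\rho_n$ is bijective for every $n$ if and only if these conditions hold and $F$ is single-valued.
\end{thm}

No assumption is made on the null set $N_F$, and the subfield may depend on the orthogonal $F$-matroid. Under mild closure assumptions, the criterion can be read off from $F$ itself. We say that $F$ is \emph{essentially a field} if it has a subfield $K$, equal to $F$ as a set, such that $K$ and $F$ have the same null sums with at most four terms.

\begin{thm}\label{thm:idyll}
Let $F$ be a tract whose null set is closed under addition.
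\begin{enumerate}[label=\rm(\arabic*)]
\item The map $\rho_n$ is bijective for every $n$ if and only if $F$ is essentially a field.
\item If $F$ satisfies the fusion axiom and is not essentially a field, then $\rho_n$ is not surjective for any $n\ge6$.
\end{enumerate}
\end{thm}

Part (2) applies to every hyperfield and every partial field that is not a field. The bound $6$ is best possible (Remark~\ref{rmk:sharp}).

Ding and Kim also asked about a weaker property~\cite[Question~5.1]{DK}. We say that $F$ has the \emph{enveloping property} if for every Wick $F$-function $\psi$ there is a Grassmann--Pl\"ucker $F$-function $\varphi$ with $\varphi(T)=\psi(T)^2$ for all transversals $T$. Their question is which tracts have this property.

\begin{thm}\label{thm:envelope}
\begin{enumerate}[label=\rm(\arabic*)]
\item A hyperfield has the enveloping property if and only if it is a field.
\item A partial field in which $x^2=1$ implies $x=\pm1$ has the enveloping property if and only if it is a field.
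\item A partial field $F$ in which $1+1\neq0$ has the enveloping property if and only if it has a subfield $K$ with $\{x^2\mid x\in K\}=\{x^2\mid x\in F\}$.
\end{enumerate}
\end{thm}

We do not classify general tracts with this weaker property.

\subsection{Connections with other works}

The closest earlier result is in~\cite[\S5.1]{DK}. It shows that if $1+1-1-1\in N_F$, then a restricted function satisfies every Grassmann--Pl\"ucker relation that involves only its own coordinates. The enveloping property of fields is noted there as well. Enveloping matroids without coefficients are discussed in~\cite{BGW}, and Rinc\'on~\cite{Rincon} compared tropical Wick vectors with isotropic tropical linear spaces.

The orthogonal matroid in \S\ref{sec:support} is the even $\Delta$-matroid $D_1$ of Noble and Williams~\cite{NW}, who proved that it is not representable over any field. We need the stronger fact that it has no enveloping matroid, together with its representations over tracts. The fusion axiom is due to Baker and Zhang~\cite{BZ}. The gluing in \S\ref{sec:gluing} is a version with coefficients of the usual $2$-sum.

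The main difficulty in Theorem~\ref{thm:main} is that a tract can have very few null sums, so that small obstructions need not be defined over it. We therefore apply the extension property repeatedly. Each application produces new null sums, which allow us to define new orthogonal $F$-matroids, and in the limit we obtain a field. This is similar in spirit to the characterization of skew-representable matroids by iterated tensor products in~\cite{BGILPS}.

\subsection{Organization of the paper}

Section~\ref{sec:review} collects the results that we use. In Section~\ref{sec:completion}, we describe extensions in terms of circuits and give two obstructions to their existence. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}. In Section~\ref{sec:special}, we prove Theorems~\ref{thm:idyll} and~\ref{thm:envelope}.

\section{Matroids and orthogonal matroids over tracts}\label{sec:review}

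A \emph{tract} $F=F^\times\sqcup\{0\}$ consists of an abelian group $F^\times$ and a set $N_F$ of formal sums of elements of $F^\times$, called \emph{null sums}. The set $N_F$ contains the empty sum, contains no sum with one term, and is closed under multiplication by $F^\times$. There is a unique element $-1\in F^\times$ with $1+(-1)\in N_F$. Zero summands are always discarded, and a \emph{multiple} means a multiple by an element of $F^\times$. We regard a subfield $K$ as a subset of $F$, so that $N_K\subseteq N_F$.

The sum $\alpha+\beta$ is called the \emph{fusion} of $\alpha+z$ and $\beta-z$ along $z\in F$. The \emph{fusion axiom} says that every fusion of two null sums is null. The case $z=0$ says that $N_F$ is closed under addition. Hyperfields and partial fields satisfy the fusion axiom~\cite{BZ}.

We write $\ul X$ for the support of a vector $X$, and $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. We abbreviate Grassmann--Pl\"ucker as GP. All matroids and orthogonal matroids over tracts are strong.

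\subsection{Matroids over tracts}

Let $E$ be a finite ordered set and let $\varphi\colon\binom Er\to F$. For $|S|=r+1$ and $|S'|=r-1$, define
\[
X_S(e)=(-1)^{|S<e|}\varphi(S-e)\quad(e\in S),\qquad
Y_{S'}(e)=(-1)^{|S'<e|}\varphi(S'+e)\quad(e\notin S'),
\]
with all other entries zero. Here $|S<e|$ counts the elements of $S$ less than $e$. A nonzero function $\varphi$ is a \emph{GP function} if all sums $X_S\cdot Y_{S'}=\sum_eX_S(e)Y_{S'}(e)$ are null. The relations with $|S\setminus S'|=3$ are the \emph{$3$-term relations}.

An \emph{$F$-matroid} $L$ is the projective class of a GP function. Its support is the set of bases of a matroid. The multiples of the nonzero vectors $X_S$ and $Y_{S'}$ form the sets $\cC(L)$ and $\cD(L)$ of \emph{circuits} and \emph{cocircuits} of $L$. Up to multiples, these sets have one vector for each circuit and each cocircuit of the underlying matroid. Conversely, any two such sets of vectors with all products $X\cdot Y$ null come from a unique $F$-matroid~\cite{BB}. We put
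\[
\Sigma(L):=\{X\cdot Y\mid X\in\cC(L),\ Y\in\cD(L)\}\cup\{0\}\subseteq N_F.
\]
This set is finite up to multiples. We call $L$ \emph{connected} if its underlying matroid is connected and has at least two elements.

We use two standard facts on ordinary matroids; see~\cite{Oxley} and~\cite[Ch.~39]{Schrijver}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For distinct elements $e,f$ of a circuit, some cocircuit meets that circuit exactly in $\{e,f\}$. The dual statement also holds.
\item\label{M2} For a basis $B$, let $G_B$ be the bipartite graph joining $b\in B$ to $e\notin B$ when $B-b+e$ is a basis. If $B'$ is a basis, then $G_B[B\symdiff B']$ has a perfect matching. If $G_B[B\symdiff B']$ has exactly one perfect matching, then $B'$ is a basis.
\end{enumerate}

\subsection{Orthogonal matroids over tracts}

Let $E=[n]\cup[n]^*$, ordered by $1<1^*<\dots<n<n^*$. A \emph{skew pair} is a set $\{e,e^*\}$, and a \emph{subtransversal} is a set containing no skew pair. The sets $\cT_n$ of \emph{transversals} and $\cA_n$ of \emph{almost-transversals} consist of the $n$-subsets with no skew pair and with one skew pair, respectively. For $T\in\cT_n$, let $T^e:=T\symdiff\{e,e^*\}$.

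An \emph{orthogonal matroid} is a nonempty family of transversals, called \emph{bases}, with the following exchange property: for bases $B,B'$ and $x\in B'\setminus B$, there is $y\in B\setminus B'$ with $y\ne x^*$ such that $(B^x)^y$ is a basis. This is equivalent to the strong exchange axiom used in~\cite{DK}; see~\cite[Thm.~4.2.4]{BGW}. The numbers $|B\cap[n]|$ have the same parity for all bases $B$. The \emph{circuits} are the minimal subtransversals contained in no basis.

A nonzero function $\psi\colon\cT_n\to F$ is a \emph{Wick function} if all the sums
\[
W(T,T'):=\sum_{i\in(T\symdiff T')\cap[n]}(-1)^{|(T\symdiff T')\cap[n]<i|}\,\psi(T^i)\psi(T'^{\,i})
\]
are null. Its support is an orthogonal matroid, and its projective class $M$ is an \emph{orthogonal $F$-matroid}.

Let $X^*(e):=X(e^*)$ and $\bilin XY:=X\cdot Y^*$. An \emph{orthogonal $F$-signature} is a set of vectors, closed under multiples, whose supports are the circuits of an orthogonal matroid and whose products $\bilin XY$ are all null.

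A \emph{restricted GP function of type D} is a nonzero function $\varphi\colon\cT_n\cup\cA_n\to F$ with the following properties. It satisfies the GP relations for which $S$ contains a transversal and $S'$ is a subtransversal. It vanishes on all transversals of one parity. For transversals $B$ of the other parity and distinct $i,j\in[n]$, it satisfies
\[
\varphi\big((B\setminus\{i,i^*\})\cup\{j,j^*\}\big)=(-1)^{|B\cap\{i,j\}|}\varphi\big((B\setminus\{j,j^*\})\cup\{i,i^*\}\big).
\]

\begin{thm}[\cite{JK} and {\cite[Thm.~1.1 and \S3]{DK}}]
There are bijections $M\mapsto\cO(M)$ and $M\mapsto[\varphi_M]$ from orthogonal $F$-matroids $M=[\psi]$ to orthogonal $F$-signatures and to classes of restricted GP functions of type D. They have the following properties.
\begin{enumerate}[label=\rm(O\arabic*)]
\item\label{O1} For $T\in\cT_n$ there is a vector $X_T$ supported in $T$, with $X_T(e)=\pm\psi(T^e)$ for $e\in T$, such that $\bilin{X_T}{X_{T'}}=\pm W(T,T')$. The multiples of the nonzero $X_T$ form $\cO(M)$. If $X_T\ne0$, every member of $\cO(M)$ supported in $T$ is a multiple of $X_T$.
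\item\label{O2} We have $\varphi_M(T)=\psi(T)^2$ for $T\in\cT_n$, and $\varphi_M(A)=\pm\psi(B)\psi(B')$ for $A\in\cA_n$. Here $B,B'$ are the two transversals that have the parity of the bases and contain $A$ minus its skew pair. The sign depends only on $A$ and this parity.
\item\label{O3} The multiples of the nonzero vectors $X_S$, formed from $\varphi_M$ for the $(n+1)$-sets $S$ containing a transversal, also form $\cO(M)$. If $S'$ is $S$ minus its skew pair, then $Y_{S'}=\pm X_S^*$.
\end{enumerate}
\end{thm}

For a basis $B$ and $e\notin B$, we call $X_{B^e}$ a \emph{fundamental vector}. It is nonzero at $e$.

We call $M$ \emph{connected} if $E$ cannot be partitioned into two nonempty unions of skew pairs so that each circuit lies in one part. Every signature is the disjoint union of the signatures of its connected components.

\begin{thm}[see \cite{BJ}]\label{thm:weak}
Over a field, a function whose support is a matroid and which satisfies the $3$-term relations is a GP function. Likewise, a function whose support is an orthogonal matroid and which satisfies the Wick relations with $|T\setminus T'|=4$ is a Wick function.
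\end{thm}

\begin{ex}\label{ex:lift}
Let $L$ be an $F$-matroid on $V$. Then $\cC(L)\cup\cD(L)^*$ is the signature of an orthogonal $F$-matroid $\widehat L$ on $V\cup V^*$, the \emph{lift} of $L$~\cite{JK}. Its bases are the sets $B\cup(V\setminus B)^*$, where $B$ is a basis of $L$.
\end{ex}

\begin{ex}\label{ex:Q}
Let $a_1+a_2+a_3+a_4\in N_F$ with all $a_i\neq0$, and let $T,T'$ be transversals with $T\setminus T'=\{e_1,\dots,e_4\}$. Put $\psi(T^{e_i})=1$ and $\psi(T'^{\,e_i})=\pm a_i$, with signs chosen so that the terms of $W(T,T')$ are the $a_i$. Let $\psi$ vanish elsewhere. Every Wick sum of $\psi$ is empty, has the form $x-x$, or equals $\pm W(T,T')$. Thus $\psi$ is a Wick function. When $n=4$, we denote $[\psi]$ by $Q(a_1,a_2,a_3,a_4)$.
\end{ex}

\section{Unrestricted Grassmann--Pl\"ucker functions}\label{sec:completion}

In \S\ref{sec:def} and \S\ref{sec:subfield}, we describe the fibers of $\rho_n$ and prove the easy directions of Theorem~\ref{thm:main}. In \S\ref{sec:split} and \S\ref{sec:support}, we give two obstructions to surjectivity.

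\subsection{Completions}\label{sec:def}

\begin{defn}
A \emph{completion} of an orthogonal $F$-matroid $M$ on $E$ is an $F$-matroid of rank $n$ on $E$ that has a GP function extending $\varphi_M$.
\end{defn}

Thus the completions of $M$ are the elements of $\rho_n^{-1}(M)$.

\begin{lem}\label{lem:completion}
An $F$-matroid $N$ on $E$ is a completion of $M$ if and only if $\cO(M)\subseteq\cC(N)$ and $\cO(M)^*\subseteq\cD(N)$.
\end{lem}

\begin{proof}
Necessity follows from \ref{O3}. Suppose that the two inclusions hold, and let $B$ be a basis of $M$. For $e\notin B$, the circuit $X_{B^e}$ shows that $B$ spans $e$ in $N$, and the cocircuit $X_{B^e}^*$ meets $B$ exactly in $e^*$. Hence $B$ is a basis of $N$.

Let $\varphi$ be a GP function of $N$. The vectors $X_{B+e}$ formed from $\varphi$ and from $\varphi_M$ are circuits of $N$ inside $B+e$, so they are proportional. Hence $\varphi=c_B\varphi_M$ on $B$ and on all sets $B+e-f$, where $c_B=\varphi(B)/\varphi_M(B)$.

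Suppose that $B'=(B^e)^f$ is another basis, with $e\notin B$ and $f\in B$. Then $\varphi_M$ is nonzero on $B+e-f=B'+e^*-f^*$ by \ref{O2}, so $c_B=c_{B'}$. By the exchange property, $c_B$ does not depend on $B$.

For every remaining $A\in\cT_n\cup\cA_n$, the subtransversal obtained by removing the skew pair of $A$, if any, lies in no basis of $M$. So it contains a circuit of $M$, and $\varphi(A)=0$. Also $\varphi_M(A)=0$ by \ref{O2}.
\end{proof}

\begin{lem}\label{lem:unique}
If $F$ is single-valued, then $M$ has at most one completion.
\end{lem}

\begin{proof}
Let $\varphi,\varphi'$ be GP functions extending $\varphi_M$, and fix a basis $B$ of $M$. We show $\varphi(S)=\varphi'(S)$ by induction on $d=|S\setminus B|$. If $d\le1$, then $S\in\cT_n\cup\cA_n$.

Let $d\ge2$. By symmetry, we may assume $\varphi(S)\ne0$. Two basis exchanges give a set $S_0$ with $\varphi(S_0)\ne0$, $|S\setminus S_0|=2$, and $|S_0\setminus B|=d-2$. In the $3$-term relation containing $\varphi(S)\varphi(S_0)$, all values other than $\varphi(S)$ agree with those of $\varphi'$ by induction. Since $F$ is single-valued, $\varphi(S)=\varphi'(S)$.
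\end{proof}

\subsection{Completions over a subfield}\label{sec:subfield}

For $t\in(F^\times)^E$, we write $tX$ for the coordinatewise product.

\begin{defn}\label{def:realizable}
Let $K$ be a subfield of $F$.
\begin{enumerate}
\item An $F$-matroid is \emph{realizable over $K$} if there are a $K$-matroid $L_0$ and $t\in(F^\times)^E$ such that its circuits and cocircuits are the multiples of the vectors in $t\,\cC(L_0)$ and $t^{-1}\cD(L_0)$, respectively.
\item An orthogonal $F$-matroid $M$ is \emph{realizable over $K$} if there are an orthogonal $K$-signature $\cO_0$ and $t\in(F^\times)^E$ such that $t(e)t(e^*)$ does not depend on $e$, and $\cO(M)$ consists of the multiples of the vectors in $t\,\cO_0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:easy}
If every connected component of $M$ is realizable over a subfield of $F$, then $M$ has a completion.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:completion}, a direct sum of completions of the components is a completion of $M$. So we may assume that $M$ itself is realizable, with $K,\cO_0,t$ as above.

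The span $V\subseteq K^E$ of $\cO_0$ is isotropic, and the $n$ fundamental vectors of a basis $B$ are linearly independent. Hence they form a basis of $V$, and $V^*$ is the orthogonal complement of $V$ for the dot product. The vectors of $V$ supported in $B+e$ form a line, so every member of $\cO_0$ has minimal support in $V\setminus\{0\}$.

Let $L_0$ be the $K$-matroid whose circuits and cocircuits are the nonzero vectors of minimal support in $V$ and $V^*$. The multiples of $t\,\cC(L_0)$ and $t^{-1}\cD(L_0)$ define an $F$-matroid. Since $(tX)^*$ is a multiple of $t^{-1}X^*$, it is a completion by Lemma~\ref{lem:completion}.
\end{proof}

\subsection{Four-term relations}\label{sec:split}

\begin{lem}\label{lem:split}
Let $N$ be a completion of $M$, with GP function $\varphi$ extending $\varphi_M$. Suppose that $T\setminus T'=\{e_1,\dots,e_4\}$, listed in any order, and that the corresponding terms $a_1,\dots,a_4$ of $W(T,T')$ are nonzero. Then
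\[
a_1+a_2-t\in\Sigma(N)\quad\text{and}\quad t+a_3+a_4\in\Sigma(N),
\]
where $t=\pm\varphi\big((T\cap T')\cup\{e_1,e_1^*,e_2,e_2^*\}\big)$. The sign depends only on $T$ and $e_1,\dots,e_4$.
\end{lem}

\begin{proof}
We omit $T\cap T'$ from the notation and write $i$ for $e_i$. Let $u_i=\psi(T^{e_i})$ and $v_i=\psi(T'^{\,e_i})$, so that $a_i=\pm u_iv_i$. Let $s=\varphi(11^*22^*)$. Two of the $3$-term relations are
\begin{gather*}
s\,\varphi(123^*4)\pm\varphi(11^*24)\varphi(122^*3^*)\pm\varphi(11^*23^*)\varphi(122^*4),\\
s\,\varphi(1^*234)\pm\varphi(11^*24)\varphi(1^*22^*3)\pm\varphi(11^*23)\varphi(1^*22^*4).
\end{gather*}
By \ref{O2}, they equal $u_3^2(s\pm u_1v_1\pm u_2v_2)$ and $u_1^2(s\pm u_3v_3\pm u_4v_4)$. Thus $\Sigma(N)$ contains
\[
s+\varepsilon_1a_1+\varepsilon_2a_2\quad\text{and}\quad s+\varepsilon_3a_3+\varepsilon_4a_4,
\]
where the signs $\varepsilon_i$ depend only on $T$ and $e_1,\dots,e_4$.

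We may therefore compute the signs over $\mathbb Q$. By Example~\ref{ex:Q} and Proposition~\ref{prop:easy}, any four nonzero rational numbers with sum zero occur as $a_1,\dots,a_4$. All of them satisfy $\varepsilon_1a_1+\varepsilon_2a_2=\varepsilon_3a_3+\varepsilon_4a_4$, so $\varepsilon_1=\varepsilon_2=-\varepsilon_3=-\varepsilon_4$. Take $t=-\varepsilon_1s$.
\end{proof}

We say that \emph{four-term sums split} in $F$ if, whenever $a_1+a_2+a_3+a_4\in N_F$, there is $t\in F$ such that $a_1+a_2-t$ and $t+a_3+a_4$ are null. Such a $t$ always exists when some $a_i$ is zero.

\begin{lem}\label{lem:field}
Suppose that $F$ satisfies the fusion axiom, that four-term sums split in $F$, and that $1-1+a\notin N_F$ for all $a\in F^\times$. Then $F$ is essentially a field.
\end{lem}

\begin{proof}
Let $x,y\in F$. Splitting the null sum $x+y-x-y$ gives $t$ with $x+y-t\in N_F$. If also $x+y-t'\in N_F$, then $x-x+t'-t$ is null by fusion. Splitting gives $u$ such that $x-x-u$ and $u+t'-t$ are null. By hypothesis $u=0$, so $t=t'$. We may thus define $x\oplus y:=t$.

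This operation is commutative, has a zero and negatives, and multiplication distributes over it. By splitting, $a+b+c+d\in N_F$ implies $a\oplus b=-(c\oplus d)$.

Let $w=(x\oplus y)\oplus z$. By fusion, $x+y+z-w$ is null. Hence $y\oplus z=-(x\oplus(-w))$, which says that $x-w+(y\oplus z)$ is null. Therefore $w=x\oplus(y\oplus z)$, and $K=(F,\oplus)$ is a field. Fusion and induction give $N_K\subseteq N_F$, and we have seen that null sums of $F$ with at most four terms vanish in $K$.
\end{proof}

\subsection{The support of a completion}\label{sec:support}

In this subsection $n=6$, and we identify $I\subseteq[6]$ with the transversal $I\cup([6]\setminus I)^*$. We call $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ the \emph{blocks}. A block is \emph{odd} for $I$ if it meets $I$ in one element. Let $\mathcal F$ consist of $\emptyset$ and all sets with exactly two odd blocks. This is the family of feasible sets of $D_1$ in~\cite{NW}.

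\begin{lem}\label{lem:six-wick}
Suppose that $N_F$ is closed under addition and $1-1+a\in N_F$ for some $a\in F^\times$. Then there is a Wick $F$-function with support $\mathcal F$.
\end{lem}

\begin{proof}
First let $\psi$ be $1$ on $\mathcal F\setminus\{\emptyset\}$ and $0$ elsewhere. Only the sums $W(I,J)$ with $|I|$ and $|J|$ odd can be nonempty. If $I$ has three odd blocks, then $\psi(I^i)=1$ for all $i$. If $I$ has one odd block, then $\psi(I^i)=1$ exactly when $i$ is outside that block.

Suppose that $I$ and $J$ have equally many odd blocks. Then the indices contributing to $W(I,J)$ form a union of blocks, and each block contributes $1-1$. Otherwise, exactly two indices contribute, and zero or two elements of $I\symdiff J$ lie between them. Again the terms have opposite signs. Thus every Wick sum is a sum of copies of $1-1$.

Now change $\psi(\emptyset)$ to $a$. This affects only the sums with a term $\psi(\emptyset)\psi(I)$, where $I\in\mathcal F$ has size $2$ or $4$. If $|I|=2$, the new sum is $a-a$. If $|I|=4$, exactly two of the three partitions of $I$ into pairs have both pairs in $\mathcal F$. So the new sum is $1-1\pm a$, which is null.
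\end{proof}

\begin{lem}\label{lem:six-matroid}
There is no matroid on $[6]\cup[6]^*$ whose transversal bases are exactly the members of $\mathcal F$.
\end{lem}

\begin{proof}
Suppose that there is one, with rank function $r$. Let $P,Q,R$ be the blocks in any order. Each claim below holds for every such order.

\emph{Claim 1: $P^*\cup Q^*$ spans $R$.} Write $i\to j$ if $[6]^*-i^*+j$ is a basis. Then $i\not\to i$. By \ref{M2}, both $i\to j$ and $j\to i$ hold if and only if $i$ and $j$ lie in different blocks. Suppose that $R=\{k,l\}$ and $k\to l$. For $i\in P$, the cycle $k\to l\to i\to k$ gives a unique perfect matching in \ref{M2}. Then $\{i,k,l\}\in\mathcal F$, a contradiction. So there are no arrows inside $R$, which proves the claim.

\emph{Claim 2: $P^*\cup Q^*\cup\{i,j\}$ is spanning for $i\in P$ and $j\in Q$.} By Claim~1, its closure contains the transversal corresponding to $R\cup\{i,j\}\in\mathcal F$.

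\emph{Claim 3: $r(Q\cup R^*)\le3$.} Otherwise $Q\cup R^*$ spans $P^*$ by Claim~1. If $P\cup R^*$ were also independent, it would span $Q^*$, and the transversal $P\cup Q\cup R^*$ would be a basis. Hence $r(P\cup R^*)\le3$. Let $R=\{k,l\}$. The set $P+l^*$ lies in a transversal basis, so it spans $R^*$. The transversal $P\cup Q\cup\{k,l^*\}$ therefore spans $R^*$, and hence $P^*$. By Claim~2 it is a basis, a contradiction.

Each block is independent. By Claim~3, adding $Q^*$ to $P$, or $P^*$ to $Q$, raises the rank by at most one. With Claim~2, we get
\[
6=r(P\cup Q\cup P^*\cup Q^*)\le r(P\cup Q)+2,
\]
so $r(P\cup Q)=4$. On the other hand, submodularity gives $r(P\cup Q\cup R^*)\le3+3-2=4$. Thus $P\cup Q$ spans $R^*$. By symmetry $[6]$ is a basis, although $[6]\notin\mathcal F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The key step is the following statement about matroids over $F$.

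\begin{prop}\label{prop:key}
If every orthogonal $F$-matroid has a completion, then every connected $F$-matroid is realizable over a subfield of $F$.
\end{prop}

In \S\ref{sec:gluing}, we glue an $F$-matroid $L$ to a small orthogonal $F$-matroid. In \S\ref{sec:newsums}, we show that completing the result enlarges $\Sigma(L)$ in a controlled way. In \S\ref{sec:limit}, we iterate this to prove Proposition~\ref{prop:key}. The theorem is deduced in \S\ref{sec:assemble}.

\subsection{Matroids to orthogonal matroids}\label{sec:gluing}

We call an orthogonal $F$-matroid with at least three skew pairs \emph{full} if its bases are all the transversals of one parity. Its circuits are then the transversals of the other parity.

Let $M$ be full, with ground set $J\sqcup\{p,p^*\}$. Let $L$ be a connected $F$-matroid on $U\sqcup\{p\}$, where $U\cup U^*$ is disjoint from $J$. Let $\cO$ consist of the following vectors on $J\cup U\cup U^*$:
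\begin{enumerate}[label=(\roman*)]
\item the members of $\cO(\widehat L)$ that vanish at $p$ and $p^*$;
\item the vectors equal to $X$ on $J$ and to $Z$ on $U\cup U^*$, where $X\in\cO(M)$ and $Z\in\cO(\widehat L)$ satisfy $X(p)=Z(p)$ and $X(p^*)=-Z(p^*)$.
\end{enumerate}

\begin{lem}\label{lem:glue}
Suppose that, for all $X,X'\in\cO(M)$, every fusion of $\bilin X{X'}$ with a member of $\Sigma(L)$ along a nonzero element is null. Then $\cO$ is the signature of an orthogonal $F$-matroid $M\oplus_pL$. Its bases are the sets $T_1\cup T_2$ such that, for some $q\in\{p,p^*\}$, the set $T_1+q$ is a circuit of $M$ and $T_2+q$ is a basis of $\widehat L$.
\end{lem}

\begin{proof}
We first check orthogonality. If one of two vectors is of type (i), their product is a product in $\cO(\widehat L)$. Now take vectors of type (ii), coming from $(X,Z)$ and $(X',Z')$. If $\ul X$ and $\ul{X'}$ contain the same element of $\{p,p^*\}$, then $\bilin Z{Z'}$ is empty, and the product is $\bilin X{X'}$. Otherwise it is a fusion of $\bilin X{X'}$ and $\bilin Z{Z'}\in\Sigma(L)$ along a nonzero element. In all cases it is null. In particular, the supports of the vectors in $\cO$ satisfy
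\begin{equation}\label{eq:orth}
|S\cap S'^*|\ne1.
\end{equation}

The supports are nonempty subtransversals. If one contains another, then the corresponding circuits of $\widehat L$ are nested, hence equal, and the two supports are equal. Call a subtransversal \emph{free} if it contains no support. If $I$ is free and avoids $\{e,e^*\}$, then $I+e$ or $I+e^*$ is free by~\eqref{eq:orth}. So the supports are exactly the minimal subtransversals contained in no free transversal. By construction, the free transversals are the sets described in the statement.

It remains to prove the exchange property for free transversals. Let $B=T_1\cup T_2$ be one, with $q$ as in the statement. For each $x\notin B$, there is a support $S_x$ with $x\in S_x\subseteq B^x$. Indeed, if $x\in J$, we combine $T_1^x+q^*$ with the fundamental circuit of $q^*$ for the basis $T_2+q$. If $x\notin J$, we take the fundamental circuit of $x$ for $T_2+q$, and combine it with $T_1+q$ if it contains $q$.

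Let $B'$ be another free transversal and let $x\in B'\setminus B$. Choose $y\in S_x\setminus B'$. Then $y\in B$ and $y\ne x^*$. By~\eqref{eq:orth}, we have $x^*\in S_{y^*}$. The transversal $(B^x)^y$ meets $S_x^*$ exactly in $y^*$, and meets $S_{y^*}^*$ exactly in $x$. By~\eqref{eq:orth}, a support inside $(B^x)^y$ would avoid $x$ and $y^*$, and so would lie in $B$. Hence $(B^x)^y$ is free.
\end{proof}

If a sum is written as $C\cdot D$, we say that its term $C(e)D(e)$ is \emph{located at} $e$.

\begin{lem}\label{lem:keep}
Every completion $N$ of $M\oplus_pL$ is connected, and $\Sigma(L)\subseteq\Sigma(N)$. Moreover, each product $C\cdot D$ in $L$ is a product in $N$ in which the terms located in $U$ keep their locations.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:completion}. Every transversal of $J$ lies in a support of type (ii), and $J$ has at least two skew pairs. So $J$ lies in one component of $N$. Every $u\in U$ lies in a circuit and in a cocircuit of $L$ through $p$. Hence $u$ and $u^*$ also lie in supports of type (ii), and $N$ is connected.

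Let $C\in\cC(L)$ and $D\in\cD(L)$. Choose members of $\cO$ that come from $Z=C$ and from $Z=D^*$. If $C(p)D(p)=0$, their product is $C\cdot D$. Otherwise, choose the corresponding $X,X'\in\cO(M)$ so that their supports differ in exactly two skew pairs. Then $\bilin X{X'}$ has two terms, so its term in $J$ equals $-X(p)X'(p^*)=C(p)D(p)$. The product is again $C\cdot D$.
\end{proof}

\subsection{Completions to new null sums}\label{sec:newsums}

In \S\ref{sec:newsums} and \S\ref{sec:limit}, we assume that every orthogonal $F$-matroid has a completion.

\begin{lem}\label{lem:double}
Let $L$ be a connected $F$-matroid on $U\sqcup\{p\}$. There is a connected $F$-matroid $N$ with the properties in Lemma~\ref{lem:keep} such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item If $1+\alpha$ and $1+\beta$ are products in $L$ whose displayed terms $1$ are located at $p$, then $\alpha-\beta$ is a product in $N$ in which the terms of $\alpha$ keep their locations.
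\item $1+1-1-1\in\Sigma(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
We identify an element with its unit vector, and add vectors only when their supports are disjoint. The multiples of
\[
p+i+j,\qquad p+i^*-j^*,\qquad -p^*+i+j^*,\qquad -p^*+i^*-j
\]
form the signature of a full orthogonal $F$-matroid $M$. All its nonempty products have the form $x-x$, so Lemma~\ref{lem:glue} applies. Let $N$ be a completion of $M\oplus_pL$.

Below, all circuits $C$ and cocircuits $D$ of $L$ have value $1$ at $p$, and lowercase letters denote their restrictions to $U$. By Lemma~\ref{lem:completion}, the vectors
\begin{equation}\label{eq:four}
c+i+j,\qquad c+i^*-j^*,\qquad d^*+i+j^*,\qquad d^*+i^*-j
\end{equation}
are circuits of $N$, and their images under $*$ are cocircuits. We claim that
\[
Z_1(C,D):=c-d^*+j-j^*\quad\text{and}\quad Z_2(C,D):=c+d^*+i+i^*
\]
are also circuits of $N$.

Let $P=\{j,j^*\}$ or $P=\{i,i^*\}$. Ordinary circuit elimination in~\eqref{eq:four} gives a circuit $Z$ of $N$ supported in $\ul c\cup\ul d^*\cup P$. For $u\in\ul c$, choose by \ref{M1} a cocircuit $D_u$ of $L$ meeting $C$ exactly in $\{p,u\}$. For $v\in\ul d$, choose a circuit $C_v$ meeting $D$ exactly in $\{p,v\}$. Then $D_u(u)=-1/C(u)$ and $C_v(v)=-1/D(v)$. The vector $Z$ is orthogonal to the cocircuits
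\[
d_u+i^*+j,\qquad d_u+i-j^*,\qquad c_v^*+i^*+j^*,
\]
and each product has at most two terms. This gives
\begin{align*}
Z(u)/C(u)&=Z(j)=-Z(j^*),& Z(v^*)/D(v)&=Z(j^*)&&\text{if }P=\{j,j^*\},\\
Z(u)/C(u)&=Z(i^*)=Z(i),& Z(v^*)/D(v)&=Z(i^*)&&\text{if }P=\{i,i^*\}.
\end{align*}
Since $\ul c\ne\emptyset$, the vector $Z$ is a multiple of $Z_1(C,D)$ or $Z_2(C,D)$, respectively. This proves the claim.

By Lemma~\ref{lem:completion}, the $F$-matroid with circuits $\cD(N)^*$ and cocircuits $\cC(N)^*$ is also a completion. Applying the claim to it, we see that $Z_1(C,D)^*$ and $Z_2(C,D)^*$ are cocircuits of $N$. Now (1) follows from
\[
Z_1(C,D')\cdot Z_2(C',D)^*=c\cdot d-c'\cdot d'.
\]
For (2), choose $C$ and $D$ meeting in exactly two elements. Then $c\cdot d=-1$, and
\[
Z_1(C,D)\cdot Z_1(C,D)^*=-c\cdot d-c\cdot d-1-1=1+1-1-1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:fuse}
Let $L$ be connected, and let $\alpha+z,\ \beta-z\in\Sigma(L)$ with $z\ne0$. Then there is a connected $F$-matroid $L'$ with $\Sigma(L)\cup\{\alpha+\beta\}\subseteq\Sigma(L')$. In particular, $\alpha+\beta\in N_F$.
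\end{lem}

\begin{proof}
We may assume $z=1$. Write $1+\alpha$ and $1-\beta$ as products in $L$, with the terms $1$ located at $e$ and $f$. If $e=f$, apply Lemma~\ref{lem:double}(1) with $p=e$.

Suppose that $e\ne f$, and let $N$ be given by Lemma~\ref{lem:double} with $p=e$. Since $L$ is connected, \ref{M1} gives a product $1-1$ in $L$ with terms located at $e$ and $f$. Apply Lemma~\ref{lem:double}(1) to this product and $1+\alpha$. It shows that $-1-\alpha$ is a product in $N$ with the term $-1$ located at $f$. The sum $1-\beta$ is also a product in $N$, with its term $1$ still located at $f$. So the first case applies to $N$.
\end{proof}

\begin{lem}\label{lem:split2}
Let $L$ be connected, and let $a_1+a_2+a_3+a_4\in\Sigma(L)$ with all $a_i\ne0$. Then there are a connected $F$-matroid $L'$ and $t\in F$ with
\[
\Sigma(L)\cup\{a_1+a_2-t,\ t+a_3+a_4\}\subseteq\Sigma(L').
\]
\end{lem}

\begin{proof}
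Let $M=Q(a_1,a_2,a_3,a_4)$, which is full, and let $p$ be any element of $L$. All products in $\cO(M)$ lie in $\Sigma(L)$, so $M\oplus_pL$ is defined by Lemmas~\ref{lem:glue} and~\ref{lem:fuse}. Let $L'$ be a completion. By Lemmas~\ref{lem:keep} and~\ref{lem:split}, it suffices to find transversals $T,T'$ with $|T\setminus T'|=4$ whose Wick sum is a multiple of $\sum a_i$.

Choose a basis $B$ of $L$ avoiding $p$, and $u\in B$ such that $B-u+p$ is a basis. Let $C$ be the fundamental circuit of $p$ and $D$ the fundamental cocircuit of $u$ with respect to $B$. They meet exactly in $\{p,u\}$. Let $T_2=B\cup(U\setminus B)^*$. Then $T_2+p^*$ and $T_2^u+p$ are bases of $\widehat L$.

Choose $X,X'\in\cO(M)$ with complementary supports $T_1+p$ and $T_1^*+p^*$, scaled so that $(X,C)$ and $(X',D^*)$ give vectors of type (ii). These vectors are supported in
\[
T:=T_1\cup T_2\quad\text{and}\quad T':=T_1^*\cup T_2^u,
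\]
respectively, and $|T\setminus T'|=4$. By Lemma~\ref{lem:glue}, both $T^u$ and $T'^{\,u}$ are bases. So by \ref{O1}, $W(T,T')$ is a multiple of the product of the two vectors. This product is the fusion of $\bilin X{X'}$ with the two-term sum $C\cdot D$. It therefore equals $\bilin X{X'}$, which is a multiple of $\sum a_i$.
\end{proof}

\subsection{Null sums to a subfield}\label{sec:limit}

The next lemma is a form of the known fact that cross ratios determine a representation up to rescaling; see~\cite[\S7]{BL}. We include the usual pivoting argument.

\begin{lem}\label{lem:rescale}
Let $\theta$ be a function from the bases of a matroid to an abelian group. Suppose that
\begin{equation}\label{eq:square}
\theta(I+a+c)\,\theta(I+b+d)=\theta(I+a+d)\,\theta(I+b+c)
\end{equation}
whenever $a,b,c,d\notin I$ are distinct and these four sets are bases. Then there are group elements $\kappa$ and $s(e)$ with $\theta(B)=\kappa\prod_{e\in B}s(e)$ for all bases $B$.
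\end{lem}

\begin{proof}
Give the edge $be$ of $G_B$ the weight $w(b,e)=\theta(B-b+e)/\theta(B)$. We claim that the alternating product of the weights around any cycle $b_1e_1\cdots b_ke_k$ is $1$. We use induction on $k$, for all $B$ at once. The case $k=2$ is~\eqref{eq:square}. A chord splits a cycle into two shorter ones, so we may assume that $k\ge3$ and the cycle is induced.

Let $B'=B-b_k+e_k$, with weights $w'$. By \ref{M2}, $b_1e_1\cdots b_{k-1}e_{k-1}$ is a cycle of $G_{B'}$. By~\eqref{eq:square}, its edges other than $b_1e_{k-1}$ have their old weights, and
\[
w'(b_1,e_{k-1})=w(b_1,e_k)\,w(b_k,e_{k-1})/w(b_k,e_k).
\]
So the two cycles have the same alternating product, and the claim follows.

Fix $B$. By the claim, there is $s$ with $w(b,e)=s(e)/s(b)$. With a suitable $\kappa$, the desired formula holds for all bases $B_1$ with $|B_1\setminus B|\le1$. Let $|B_1\setminus B|=m\ge2$. Choose a basis $B_2$ with $|B_1\setminus B_2|=2$ and $|B_2\setminus B|=m-2$. A symmetric exchange between $B_1$ and $B_2$ gives an instance of~\eqref{eq:square} that expresses $\theta(B_1)$ through bases closer to $B$. The formula follows by induction on $m$.
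\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:key}]
Let $L$ be a connected $F$-matroid, and let $L_1$ be obtained from it by Lemma~\ref{lem:double}. We construct connected $F$-matroids $L_2,L_3,\dots$ as follows. Since $\Sigma(L_k)$ is finite up to multiples, finitely many applications of Lemmas~\ref{lem:fuse} and~\ref{lem:split2} give $L_{k+1}$ such that $\Sigma(L_{k+1})$ contains:
\begin{itemize}
\item all members of $\Sigma(L_k)$ and all their fusions along nonzero elements;
\item a splitting of each four-term member of $\Sigma(L_k)$, for each order of its terms.
\end{itemize}
Let $\Sigma=\bigcup_k\Sigma(L_k)\subseteq N_F$. This set contains $\Sigma(L)$ and $1+1-1-1$. It is closed under multiples and under fusion along nonzero elements, and its four-term members split in $\Sigma$.

For $x,y\in F^\times$, write $x\sim y$ if $x-x+y-y\in\Sigma$. This relation is reflexive and symmetric. It is preserved by changing the sign of $x$ or $y$, and by multiplying both by the same element.

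We claim that any two terms of a member of $\Sigma$ with at most four terms are related. For two-term sums, this follows from reflexivity. For $x+y+z$, fuse the sum with its negative along $z$ to get $x\sim y$. For four-term sums, split first.

Suppose that $x\sim y\sim z$. Splitting gives $x+y-s\in\Sigma$ and $z-y-t\in\Sigma$ for some $s,t\in F$. Their fusion $x+z-s-t$ lies in $\Sigma$, so $x\sim z$. Hence
\[
\Gamma:=\{x\in F^\times\mid x\sim1\}
\]
is a group containing $-1$. Let $F'$ be the tract $\Gamma\cup\{0\}$ whose null sums are the members of $\Sigma$ with all terms in $\Gamma$.

We verify the hypotheses of Lemma~\ref{lem:field} for $F'$. By the claim, four-term sums split in $F'$. Fusion along nonzero elements holds by construction. Let $\alpha$ and $\beta$ be null sums of $F'$ having terms $x$ and $y$, respectively. Fusing $x-x+y-y$ with $\alpha$ along $x$, and then with $\beta$ along $y$, gives $\alpha+\beta\in\Sigma$. Thus $F'$ satisfies the fusion axiom.

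Suppose that $1-1+a$ is null in $F'$ for some $a\ne0$. Lemma~\ref{lem:six-wick} gives a Wick function over $F'$, and hence over $F$, with support $\mathcal F$. It has no completion by Lemma~\ref{lem:six-matroid}, contrary to our assumption.

By Lemma~\ref{lem:field}, $F'$ is essentially a field $K$, and $K$ is a subfield of $F$. By the claim, each member of $\Sigma(L)$ with at most three terms is a multiple of a null sum of $K$.

Let $\varphi$ be a GP function of $L$. The $3$-term relations show that its image in $F^\times/\Gamma$ satisfies~\eqref{eq:square}. By Lemma~\ref{lem:rescale}, we can write
\[
\varphi(B)=\kappa\,\varphi_0(B)\prod_{e\in B}s(e),
\]
where $\kappa,s(e)\in F^\times$ and $\varphi_0$ takes values in $K$. The $3$-term sums of $\varphi_0$ are multiples of those of $\varphi$, so they vanish in $K$. By Theorem~\ref{thm:weak}, $\varphi_0$ is a GP function over $K$. Thus $L$ is realizable over $K$, with $t=s^{-1}$.
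\end{proof}

\subsection{Combining the results}\label{sec:assemble}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:easy}, (2) implies (1). Assume (1), and let $M$ be a connected orthogonal $F$-matroid. Proposition~\ref{prop:key}, applied to an $F$-matroid with support $U_{1,2}$, shows that $F$ has a subfield. This settles the case $n=1$.

Let $n\ge2$, and let $N$ be a completion of $M$. Consider the hypergraph on $E$ whose edges are the sets $\ul X$ and $\ul X^*$ for $X\in\cO(M)$. If $U$ is a component, then so is $U^*$, and $U\cup U^*=E$ because $M$ is connected. Each edge is a circuit or a cocircuit of $N$. Hence there are two cases.

\emph{Case 1: $N$ is connected.} By Proposition~\ref{prop:key}, $N$ is realizable over a subfield $K$, with some $L_0$ and $t$. For $X\in\cO(M)$, both $t^{-1}X$ and $tX^*$ are multiples of vectors over $K$. Hence the class of $t(e)t(e^*)$ modulo $K^\times$ is constant on $\ul X$. Since $M$ is connected, it is constant on $E$. After multiplying the entries of $t$ by elements of $K^\times$ and rescaling $L_0$ accordingly, we may assume that $t(e)t(e^*)$ is constant.

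\emph{Case 2: the components of $N$ are a transversal $U$ and $U^*$.} By Proposition~\ref{prop:key}, the component on $U$ is realizable over a subfield $K$, with some $L_0$ and $t\in(F^\times)^U$. Put $t(e^*)=t(e)^{-1}$ for $e\in U$. For each $X\in\cO(M)$, either $X$ is a circuit of this component or $X^*$ is a cocircuit of it.

In both cases, let $\cO_0=K^E\cap t^{-1}\cO(M)$. Every member of $t^{-1}\cO(M)$ is a multiple of a member of $\cO_0$. All products $\bilin XY$ in $\cO_0$ lie in $\Sigma(L_0)\subseteq N_K$. So $\cO_0$ is an orthogonal $K$-signature, which proves (2).

If (1) holds and $F$ is single-valued, then every $\rho_n$ is bijective by Lemma~\ref{lem:unique}. Conversely, suppose that every $\rho_n$ is bijective. Let $1+x-z\in N_F$ with $x\neq0$. It suffices to show that $x$ determines $z$.

There is a subfield $K$ containing $x$ and $z$ in which $1+x=z$. If $z=0$, any subfield will do. Otherwise, apply Proposition~\ref{prop:key} to an $F$-matroid with support $U_{2,4}$ whose $3$-term relation is $1+x-z$.

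Now $Q(1,x,-1,-x)$ is defined over $K$ and has a completion over $K$. For this completion, the element $t$ in Lemma~\ref{lem:split} equals $z$. The Wick function in Example~\ref{ex:Q} depends only on $x$, and it has only one completion over $F$. Hence $x$ determines $z$.
\end{proof}

\section{Special classes of tracts}\label{sec:special}

\subsection{Proof of Theorem~\ref{thm:idyll}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:idyll}]
(1) Suppose that $F$ is essentially a field $K$. By Theorem~\ref{thm:weak}, every Wick function over $F$ is a Wick function over $K$. Since $F$ is single-valued, every $\rho_n$ is bijective by Theorem~\ref{thm:main}.

For the converse, consider the skew-symmetric matrix whose $(i,j)$-entry is an indeterminate $x_j$ for $1\le i<j\le n$. Its Pfaffian on $i_1<\dots<i_{2k}$ is $x_{i_2}x_{i_4}\cdots x_{i_{2k}}$. Indeed, by induction, the first $2k-2$ terms of the expansion along the last column cancel in consecutive pairs. Thus every Wick sum consists of signed monomials that cancel in pairs.

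Since $N_F$ is closed under addition, substituting any elements of $F^\times$ for the $x_j$ gives a Wick $F$-function. For $n\ge4$ it is full, and hence connected. For $1<i<j<n$, the indices $1,i,j,n$ give the Wick sum $\pm x_n(x_i-x_i+x_j-x_j)$. By Theorem~\ref{thm:main}, all these ratios $x_j/x_i$ lie in one subfield. Taking $x_2=1$, we see that every finite subset of $F$ lies in a subfield.

By Theorem~\ref{thm:main}, $F$ is single-valued, so the additions of these subfields agree. They make $F$ a field $K$ with $N_K\subseteq N_F$. Null sums of $F$ with at most three terms vanish in $K$ because $F$ is single-valued. Those with four terms split by Example~\ref{ex:Q} and Lemma~\ref{lem:split}, so they also vanish in $K$.

(2) If $\rho_{n+1}$ is surjective, then so is $\rho_n$. To see this, add to $M$ a component $\{e,e^*\}$ whose only circuit is $\{e\}$. In a completion, $e$ is a loop and $e^*$ is a coloop. Removing them gives a completion of $M$ by Lemma~\ref{lem:completion}.

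So if $\rho_n$ is surjective for some $n\ge6$, then $\rho_4$ and $\rho_6$ are surjective. By Example~\ref{ex:Q} and Lemmas~\ref{lem:split}, \ref{lem:six-wick}, and~\ref{lem:six-matroid}, the hypotheses of Lemma~\ref{lem:field} hold. Thus $F$ is essentially a field.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Every orthogonal matroid with $n\le5$ is representable over $\mathbb C$~\cite[Cor.~4.6]{Rincon}. Taking supports of completions over $\mathbb C$, we see that $\rho_n$ is surjective over the Krasner hyperfield for $n\le5$. Hence the bound in Theorem~\ref{thm:idyll}(2) cannot be lowered.
\end{rmk}

\subsection{Connection to enveloping matroids}

A \emph{partial field} is a set $F=G\cup\{0\}$, where $G$ is a group of units of a nonzero commutative ring $R$ and $-1\in G$. Its null sums are the sums that vanish in $R$. For partial fields, we perform all computations in $R$.

\begin{lem}\label{lem:partial}
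Let $F$ be a partial field with the enveloping property. For every $x\in F$, there is $y\in F$ with $y^2=x^2$ and $1+y,\,1-y\in F$.
\end{lem}

\begin{proof}
We may assume $x\ne0$. Let $(a_{ij})$ be the alternating $4\times4$ matrix with $a_{34}=x$ and all other entries above the diagonal equal to $1$. Its Pfaffian is $x$, so its principal Pfaffians form a Wick $F$-function.

Take a GP function as in the enveloping property. The GP relations include the Laplace expansions, so it is given by the minors of a $4\times4$ matrix $A$ over $R$. All minors of $A$ lie in $F$, and its principal minors are those of $(a_{ij})$. In particular, for distinct $i,j,k$,
\[
A_{ii}=0,\qquad A_{ij}A_{ji}=-a_{ij}^2,\qquad A_{ij}A_{jk}A_{ki}+A_{ik}A_{kj}A_{ji}=0.
\]
Multiply row $i$ by $-A_{1i}/A_{i1}\in G$ for $i=2,3,4$, and let $\delta$ be the product of these factors. The equations above show that the resulting matrix $A'$ is alternating. Put $p=A'_{14}A'_{23}$, $q=-A'_{13}A'_{24}$, and $r=A'_{12}A'_{34}$. Then
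\[
p^2=q^2=\delta\quad\text{and}\quad r^2=(p+q+r)^2=\delta x^2.
\]
Up to sign, $p+q$, $p+r$, and $q+r$ are minors of $A'$, so they lie in $F$.

Let $y=r/p$, so that $y^2=x^2$. Since $(p+q)(p-q)=0$ and $p+q$ is zero or a unit, we have $q=\pm p$. If $q=-p$, then $1\pm y\in F$, as required. Otherwise $q=p$ and $2\in G$. Then $(2+y)^2=y^2$ gives $y=-1$, and again $1\pm y\in F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:envelope}]
Fields have the enveloping property by Proposition~\ref{prop:easy}.

(1) A hyperfield satisfies the fusion axiom, and its four-term sums split by associativity. If it is not a field, then Lemma~\ref{lem:field} gives $a\ne0$ with $1-1+a\in N_F$. The enveloping property then fails by Lemmas~\ref{lem:six-wick} and~\ref{lem:six-matroid}.

(2) Here $y=\pm x$ in Lemma~\ref{lem:partial}. So the enveloping property implies that $F$ is closed under addition, and $F$ is a field.

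(3) Let $\pi$ be the quotient map from $R$ to a residue field. Suppose first that $K$ exists. Then $\pi$ is injective on $K$, and each $x\in F$ has a unique $x'\in K$ with $\pi(x')=\pi(x)$ and $x'^2=x^2$. The map $x\mapsto x'$ sends a Wick $F$-function to a Wick $K$-function with the same squares. A completion of the latter gives the required GP function.

Conversely, suppose that $F$ has the enveloping property. For $x=1$, Lemma~\ref{lem:partial} gives $1\pm y\in F$ with $(1+y)(1-y)=0$. Hence $y=\pm1$ and $2\in F$. Since $2\neq0$, it is a unit. The lemma also shows that $k:=\pi(F)$ is closed under addition, so $k$ is a field.

If $\pi(x)=1$, then one of the elements $1\pm y\in F$ lies in $\ker\pi$ and is therefore zero. So $x^2=y^2=1$. It follows that $g(\pi(x)):=x^2$ is a well-defined multiplicative map $k\to R$.

For each $u\in k$, Lemma~\ref{lem:partial} lets us choose $\sigma(u)\in F$ with $\pi(\sigma(u))=u$ and $1\pm\sigma(u)\in F$. Then $g(u)=\sigma(u)^2$ and $g(1\pm u)=(1\pm\sigma(u))^2$. By multiplicativity,
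\[
g(v+u)+g(v-u)=2g(v)+2g(u)\qquad(u,v\in k).
\]
Let $b(v,u):=\tfrac14\big(g(v+u)-g(v-u)\big)$. Then $b(v,u)=\sigma(v)^2\sigma(u/v)$ for $v\ne0$, and in particular $\sigma(u)=b(1,u)$.

We now follow the Jordan--von Neumann argument. The displayed identity gives $\sigma(u+v)+\sigma(u-v)=2\sigma(u)$. Since $\sigma(0)=0$ and $2$ is invertible in $k$, the map $\sigma$ is additive. Substituting $g=\sigma^2$ in the definition of $b$, we get $b(v,u)=\sigma(v)\sigma(u)$. Comparing the two formulas for $b$ shows that $\sigma$ is multiplicative. Thus $K=\sigma(k)$ is a subfield, and $x^2=\sigma(\pi(x))^2$ for all $x\in F$.
\end{proof}

\begin{ex}
Let $F=\{(u,v)\in\mathbb Q\times\mathbb Q\mid u=\pm v\}$, with the diagonal as a subfield. This partial field has the enveloping property by Theorem~\ref{thm:envelope}(3), but $\rho_6$ is not surjective by Theorem~\ref{thm:idyll}(2). So the enveloping property is strictly weaker than condition (1) of Theorem~\ref{thm:main}.
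\end{ex}

\end{document}
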